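\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\PP}{\mathbb P}
\newcommand{\caA}{\mathcal A}
\newcommand{\caC}{\mathcal C}
\newcommand{\caH}{\mathcal H}
\newcommand{\caR}{\mathcal R}
\newcommand{\caT}{\mathcal T}
\newcommand{\bg}{\mathbf g}
\newcommand{\eps}{\varepsilon}
\newcommand{\ups}{\upsilon}
\newcommand{\WP}{\langle\ ,\ \rangle}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\begin{document}

\title{The eigenvalues of the Weil-Petersson Hessian of geodesic-length\footnote{2020 Mathematics Subject Classification Primary: 32G15; Secondary: 30F60, 47B35.}}
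\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ell_\ups$ be the length of a measured geodesic lamination, considered on the Teichm\"uller space of genus $g$ surfaces with $n$ punctures. Wolpert compared its Weil-Petersson (WP) Hessian to an $L^2$ pairing with a weight $\PP_\ups$, and bounded it by unspecified functions of the injectivity radius. We determine every eigenvalue of the Hessian up to a universal factor. Each surface carries $3g-3+n$ points such that, for all laminations at once, the eigenvalues are comparable to the values of $\PP_\ups$ at these points. It follows that the total length of a pants decomposition is uniformly convex on all of Teichm\"uller space, with a constant independent of the topology. We also find the optimal constants in Wolpert's comparison for the Riemannian Hessian, a diagonal model for the Hessian on Bers regions, and the exact order of the remainder in his expansion for bounded length. The optimal dependence on the systole is found for every $(g,n)$. For $g\ge2$ the best lower bound is of order $\mathrm{sys}^{6g+3n-7}\,\ell_\ups$.
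\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\caT$ be the Teichm\"uller space of finite area hyperbolic surfaces $R=\mathbb H/\Gamma$ of type $(g,n)$, with complex dimension $N=3g-3+n\ge1$. Tangent vectors are harmonic Beltrami differentials, and the WP metric is $\langle\mu,\mu\rangle=\int_R|\mu|^2dA$. A compactly supported measured lamination $\ups$ is a measure on the geodesics of $\mathbb H$. It has the weight function
\[
\PP_\ups(p)=\int e^{-2d(p,\tilde\beta)}\,d\ups(\tilde\beta).
\]
Wolpert's theorem on the Hessian of length \cite[Thrm. 3.11]{W08} consists of the inequalities
\begin{gather}
\langle\mu,\mu\PP_\ups\rangle\le3\pi\hess\ell_\ups[\mu,\mu]\le48\langle\mu,\mu\PP_\ups\rangle,\label{W1}\\
c_1\,\ell_\ups\WP\le\hess\ell_\ups\le c_2\,\ell_\ups\WP,\label{W2}
\end{gather}
and their analogs for the complex Hessian. Here $c_1$ and $c_2$ are positive functions of the injectivity radius away from the cusps.

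Wolf \cite{Wf} and Axelsson-Schumacher \cite{AS} later expressed the real and complex Hessians through the resolvent $(\Delta-2)^{-1}$. Wolf deduced the lower bound $\frac13\int_\gamma|\mu|^2ds$ for a closed geodesic $\gamma$. Axelsson and Schumacher deduced a lower bound depending on the diameter of a closed surface, and an upper bound in terms of $\ell_\gamma\|\mu\|_\infty^2$. With the norm comparisons of Wolpert \cite{W12} and Bridgeman-Wu \cite{BW}, the latter gives a function $c_2$ of the order of the reciprocal systole. Recently Wu \cite[Sec. 3]{Wu} bounded, uniformly in the genus, a sum over short geodesics of the remainders in Wolpert's Hessian expansion. Each of these estimates is one-sided. Our purpose is to give matching upper and lower bounds for all $2N$ eigenvalues, at every surface and for every lamination.

\subsection{The eigenvalues of the Hessian}
Unless otherwise stated, $\ups$ is either a nonzero compactly supported measured lamination or a finite positive combination of primitive closed geodesics, not necessarily simple. A constant is \emph{universal} if it is independent of $g$, $n$, $R$ and $\ups$. The main result is proved in Section \ref{eigen}.

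\begin{theorem*}
There is a universal constant $C$ such that every surface $R$ has points $p_1,\dots,p_N$ with the following property. Given any $\ups$, order the points so that $\PP_\ups(p_1)\ge\dots\ge\PP_\ups(p_N)$. Then the eigenvalues $h_1\ge\dots\ge h_{2N}$ of $\hess\ell_\ups$ at $R$ satisfy
\[
C^{-1}\,\PP_\ups(p_j)\le h_{2j}\le h_{2j-1}\le C\,\PP_\ups(p_j),\qquad 1\le j\le N.
\]
\end{theorem*}

One point lies on each short geodesic. A thick component of genus $g'$ with $n'$ ends contains $3g'-3+n'$ points, and these are coarsely dense in the component unless it is a pair of pants. Thus the best constants in (\ref{W2}) are determined, up to a universal factor, for each individual pair $(R,\ups)$.

A \emph{partition} is a set $\sigma$ of $N$ disjoint simple closed geodesics. Wolpert showed that its total length is uniformly convex on a Bers region $\{\ell_\alpha\le c_0\mid\alpha\in\sigma\}$, with a constant depending on $g$, $n$ and $c_0$ \cite[Thrm. 4.3]{W08}. The main theorem removes both the restriction on the lengths and the dependence on the topology.

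\begin{corollary*}
There is a universal $c>0$ such that $\sum_{\alpha\in\sigma}\hess\ell_\alpha\ge c\WP$ on all of $\caT$, for every partition $\sigma$.
\end{corollary*}

In Section \ref{sharp} we find the best form of (\ref{W1}).

\begin{theorem*}
For all $\ups$ and $\mu$,
\[
\langle\mu,\mu\PP_\ups\rangle\le(3\pi-8)\hess\ell_\ups[\mu,\mu]\le3\langle\mu,\mu\PP_\ups\rangle.
\]
Both constants are optimal on every Teichm\"uller space.
\end{theorem*}

The proof of the main theorem treats $\langle\mu,\mu\PP_\ups\rangle$ as the form of a Toeplitz operator. For plane domains, eigenvalues of such operators have been related to local averages of the symbol by Luecking \cite{Lue} and El-Fallah and El Ibbaoui \cite{EE}. There are two steps. We first show that the inverse operator is comparable to the Toeplitz operator with symbol $1/\PP_\ups$. Upper bounds for eigenvalues thereby become lower bounds. We then construct subspaces of differentials, of the full expected dimension, concentrated near any given subset of the points $p_j$. The count adapts Landau's trace method \cite{Lan}. Short geodesics are handled by grafting and by a thick-thin decomposition of differentials, in the spirit of \cite{W90,HSS}.

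\subsection{Bers regions and the systole}
On a Bers region we can describe the Hessian in every direction. Write $\bg_\alpha=(d\ell_\alpha^{1/2})^2+(d\ell_\alpha^{1/2}\circ J)^2$, where $J$ is the complex structure, and write $i(\ ,\ )$ for intersection number. The symbol $\asymp$ denotes comparability with positive constants. The following is proved in Sections \ref{diag} and \ref{rem}.

\begin{theorem*}
On the Bers region of a partition $\sigma$, with constants depending only on $g$, $n$ and $c_0$,
\[
\hess\ell_\ups\ \asymp\ \sum_{\alpha\in\sigma}\Bigl(\langle\grad\ell_\alpha,\grad\ell_\ups\rangle+\frac8\pi\,i(\alpha,\ups)\Bigr)\frac{\bg_\alpha}{\ell_\alpha},
\]
and for $\alpha\in\sigma$
\[
\hess\ell_\alpha-\frac{(d\ell_\alpha)^2+3(d\ell_\alpha\circ J)^2}{2\ell_\alpha}\ \asymp\ \sum_{\beta\in\sigma}\Bigl(\langle\grad\ell_\alpha,\grad\ell_\beta\rangle-\frac2\pi\ell_\alpha\delta_{\alpha\beta}\Bigr)\frac{\bg_\beta}{\ell_\beta}.
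\]
\end{theorem*}

The second formula gives the exact order of a remainder that is bounded as $O(\ell_\alpha^2\WP)$ in \cite[Thrm. 3.15]{W08}.

Finally, fix $(g,n)$. Let $c_1(\eps)$ and $c_2(\eps)$ be the best constants in (\ref{W2}) for all measured laminations and all surfaces with systole at least $\eps$. The following is proved in Section \ref{systole}. The new part is the order of $c_1$.

\begin{theorem*}
As $\eps\to0$ we have $c_1(\eps)\asymp\eps^{\omega}$ and $c_2(\eps)\asymp\eps^{-1}$, where
\begin{equation}\label{omega}
\omega=\begin{cases}6g+3n-7,&g\ge2,\\ 3n-4,&g=1,\ n\ge2,\\ 3n-13,&g=0,\ n\ge5,\\ 0,&N=1.\end{cases}
\end{equation}
\end{theorem*}

The constant in the main theorem involves a compactness argument and is not computed. We leave open whether the constants for Bers regions can be taken independent of $g$ and $n$.

\section{Preliminaries}

We write $f\lesssim f'$ for $f\le Cf'$. Constants in Sections 2 and 3 are universal unless a dependence is stated. The \emph{mass} of a differential on a set is the integral over the set of its squared pointwise norm.

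\subsection{Collars, cusps and thick components}\label{collars}
The annular cover $\caA$ of a primitive closed geodesic $\alpha$ of length $\ell$ is the strip $\{\zeta=x+i\theta\mid0<\theta<\pi\}$ modulo $\zeta\mapsto\zeta+\ell$, with metric $|d\zeta|/\sin\theta$. The distance $d$ to the core satisfies $\sech d=\sin\theta$. For simple $\alpha$ the open collar is
\[
\caC(\alpha)=\{d<w_\alpha\}=\{\theta_\alpha<\theta<\pi-\theta_\alpha\},\qquad \tan\theta_\alpha=\frac1{\sinh w_\alpha}=\sinh\frac\ell2 .
\]
A \emph{cusp region} is $\{x+iy\mid y>1/2\}$ modulo unit translation. The subset $\{y>1\}$ is the \emph{unit cusp region}.

We use the following standard facts; see \cite[Chap. 4]{Bus} and \cite[Sec. 2.1]{W08}. Cusp regions and collars of disjoint simple geodesics are embedded and disjoint. A simple closed geodesic avoids the cusp regions, and whenever it enters the collar of another geodesic it crosses that collar. A loop freely homotopic to a power of $\alpha$, and not contained in $\caC(\alpha)$, has length at least $2\operatorname{arcsinh}1>\sqrt2$. The corresponding statement holds for a puncture and its cusp region.

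A small universal constant $\eps_0$ will be fixed in Lemma \ref{count}. Let $\sigma_0$ be the set of primitive closed geodesics of $R$ shorter than $\eps_0$; they are simple and disjoint. For a component $Y$ of $R-\sigma_0$, the \emph{thick component} $Y^\circ$ is the complement in $Y$ of the cusp regions and the collars of $\sigma_0$. It is a deformation retract of $Y$, and the injectivity radius of $R$ is at least $\eps_0/2$ on it. If $Y$ has genus $g'$ and $n'$ ends, put $N(Y)=3g'-3+n'$. Then $N=|\sigma_0|+\sum_YN(Y)$.

Let $\caH(R)$ be the space of harmonic Beltrami differentials. In a cusp region an element has the form $\mu=y^2\overline{\sum_{j\ge1}a_je^{2\pi ij(x+iy)}}$. Its mass density in $y$ is $y^2\sum|a_j|^2e^{-4\pi jy}$. Shifting $y$ by $1/2$ shows that
\begin{equation}\label{cusp}
\text{the mass of $\mu$ on the unit cusp regions is at most } 4e^{-2\pi}\|\mu\|^2\le\tfrac1{100}\|\mu\|^2 .
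\end{equation}
By the Schwarz Lemma, $|\mu|$ is bounded on a unit cusp region by its maximum on the boundary.

\subsection{Potentials and the Bergman projection}
Put
\[
k(t)=\cosh^{-4}(t/2),\qquad E(p,q)=\sum_{A\in\Gamma}k(d(p,Aq)).
\]
The function $E$ is symmetric. Let $\iota(q)$ be the minimum of $1$ and the injectivity radius at $q$. Each term of $E$ is bounded by a constant times the integral of $k(d(p,\cdot))$ over the unit ball about $Aq$. These balls overlap with multiplicity $\lesssim1/\iota(q)$, as in \cite[Lemma 2.4]{W08}, and $k$ is integrable on $\mathbb H$. Hence
\begin{equation}\label{Ebound}
E(p,q)\lesssim1/\iota(q).
\end{equation}

\begin{definition}
A positive function $V$ on $R$ is slowly varying if $\log V$ is $2$-Lipschitz. A potential is a function $W=\int E(\cdot,q)\,d\nu(q)$, where $\nu$ is a nonzero finite positive measure on $R$ with compact support.
\end{definition}

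Potentials, the weights $\PP_\ups$ and their reciprocals are slowly varying. We have $k(t)\asymp\sech^2t$. Along a geodesic $\tilde\beta$, parameterized by arc length $s$ from the point nearest to $p$, we have $\cosh d(p,\tilde\beta(s))=\cosh d(p,\tilde\beta)\cosh s$. Therefore $\int k(d(p,\tilde\beta(s)))\,ds\asymp e^{-2d(p,\tilde\beta)}$, and
\begin{equation}\label{PE}
\PP_\ups\asymp\int_RE(\cdot,q)\,d\nu_\ups(q).
\end{equation}
Here $\nu_\ups$ is the product of the transverse measure and arc length; its total measure is $\ell_\ups$.

For $V$ slowly varying, or bounded and nonnegative, define a Hermitian operator $T_V$ on $\caH(R)$ by
\[
\langle T_V\mu,\mu\rangle=V[\mu]=\int_R|\mu|^2V\,dA .
\]
The integral converges because of the decay of $\mu$ in the cusps.

In the disc model, with Euclidean area element $d^2\zeta$, the orthogonal projection to $\caH(R)$ of a bounded $\Gamma$-invariant Beltrami differential $f$ is given by the classical formula \cite{Ahl}
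\begin{equation}\label{proj}
\Pi f(z)=\frac3\pi(1-|z|^2)^2\int_{|\zeta|<1}\frac{f(\zeta)}{(1-\bar z\zeta)^4}\,d^2\zeta .
\end{equation}
The formula reproduces all bounded harmonic Beltrami differentials on the disc. Relative to hyperbolic area its kernel has absolute value $\frac3{4\pi}k(d(z,\zeta))$. Summing the kernel over $\Gamma$ gives the Bergman kernel $K(p,q)=\sum\mu_j(p)\overline{\mu_j(q)}$, where $\{\mu_j\}$ is any unitary basis of $\caH(R)$. In particular $|K|\le\frac3{4\pi}E$. The \emph{Bergman measure} $b=K(p,p)\,dA$ has total measure $\dim_{\mathbb C}\caH(R)$.

\subsection{Variations of geodesic-length}\label{var}
On the annular cover of a primitive closed geodesic $\alpha$ of length $\ell$, write
\[
\mu=\sin^2\theta\ \overline{\sum_am_ae^{ia(\zeta-i\pi/2)}},\qquad a\in\tfrac{2\pi}{\ell}\mathbb Z,
\]
and put
\[
\Psi(a)=\frac{\sinh\pi a}{\pi a(1+a^2)}=\prod_{j\ge2}\Bigl(1+\frac{a^2}{j^2}\Bigr).
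\]
Wolpert's variational formulas \cite[Thrm. 3.3]{W08}, with the integrals evaluated in the proof of \cite[Lemma 3.7]{W08}, are
\begin{equation}\label{modes}
d\ell_\alpha[\mu]=\ell\,\Re m_0,\qquad
\hess\ell_\alpha[\mu,\mu]=\ell\sum_a\frac{\Psi(a)|m_a|^2-\frac12\Re(m_am_{-a})}{1+a^2}.
\end{equation}
(His coefficient of frequency $a$ is $-\frac14e^{\pi a/2}m_a$.) Thus $\bg_\alpha[\mu]=\ell|m_0|^2/4$, and the form
\[
\caR_\alpha=\hess\ell_\alpha-\frac{(d\ell_\alpha)^2+3(d\ell_\alpha\circ J)^2}{2\ell_\alpha}
\]
is the sum of the terms with $a\ne0$.

Weighted simple closed geodesics are dense in the space of compactly supported measured laminations. Along a convergent sequence the weights $\PP_\ups$ converge boundedly and locally uniformly \cite[Lemma 3.10]{W08}. The length functions converge with all derivatives; see \cite{Ker}. Indeed they extend to quasi-Fuchsian space as holomorphic functions with positive real part, and so form a normal family. We use these facts to pass from closed geodesics to laminations.

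\section{The Hessian of geodesic-length}

\subsection{The optimal weighted comparison}\label{sharp}

\begin{theorem}\label{const}
For all $\ups$ and $\mu$ we have $\PP_\ups[\mu]\le(3\pi-8)\hess\ell_\ups[\mu,\mu]\le3\,\PP_\ups[\mu]$. On every $\caT$ both constants are optimal, already for simple closed geodesics.
\end{theorem}

\begin{proof}
By linearity and density it suffices to treat a primitive closed geodesic $\alpha$. For $t=\theta-\pi/2$ we have $e^{-2d}\cos^2t=(1-|\sin t|)^2$. Unfolding to $\caA$ and integrating gives
\begin{equation}\label{Pmodes}
\PP_\alpha[\mu]=2\ell\sum_a|m_a|^2\int_0^{\pi/2}\cosh(2at)(1-\sin t)^2dt=\ell\sum_a|m_a|^2\,\frac{3\pi\Psi(a)-8}{2(1+4a^2)}.
\end{equation}
Put $\kappa=3\pi-8$ and $\xi=a^2$. By (\ref{modes}) and $2|m_am_{-a}|\le|m_a|^2+|m_{-a}|^2$, it is enough to prove
\begin{equation}\label{scalar}
\kappa(2\Psi-1)(1+4\xi)\ge(1+\xi)(3\pi\Psi-8)\ge\tfrac13\kappa(2\Psi+1)(1+4\xi).
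\end{equation}
With $\psi=\Psi-1$, the two inequalities are equivalent to
\[
\psi\bigl((16-3\pi)-(21\pi-64)\xi\bigr)\le3\kappa\xi,\qquad 9\kappa\xi\le\psi\bigl((3\pi+16)+(64-15\pi)\xi\bigr).
\]
Write $\psi=\sum_{j\ge1}e_j\xi^j$. The $e_j$ are the elementary symmetric functions of $2^{-2},3^{-2},\dots$, with
\[
e_1=\pi^2/6-1=0.6449\ldots,\qquad e_2=\pi^4/120-e_1=0.1668\ldots .
\]
The second inequality follows from $\psi\ge e_1\xi$, $64>15\pi$ and $(3\pi+16)e_1>16>9\kappa$. For the first, we have $e_{j+1}\le0.3\,e_j$ for all $j\ge1$. This is clear for $j=1$, and follows from $(j+1)e_{j+1}\le e_1e_j$ for $j\ge2$. Hence $\psi(1-0.3\,\xi)\le e_1\xi\le0.65\,\xi$. The first inequality follows, since $21\pi-64>0.3\,(16-3\pi)$ and $3\kappa>0.65\,(16-3\pi)$.

For optimality let $\alpha$ be simple with $\ell\to0$, and let $\mu=\grad\ell_\alpha/\|\grad\ell_\alpha\|$. Then $m_0$ is real. Since $\|\grad\ell_\alpha\|^2\ge2\ell/\pi$ \cite[Lemma 3.12]{W08}, the term $a=0$ contributes at least $1/\pi$ to the Hessian. The other terms contribute $O(\ell^2)$ by \cite[Thrm. 3.15]{W08}. By (\ref{scalar}) they also contribute $O(\ell^2)$ to (\ref{Pmodes}). The ratio of the Hessian to the weighted pairing therefore tends to $1/\kappa$ for $\mu$, and likewise to $3/\kappa$ for $i\mu$.
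\end{proof}

\subsection{The inverse of the Hessian}

The next lemma will convert lower bounds into upper bounds. The constant is universal because, after unfolding, the estimate takes place on the disc.

\begin{lemma}\label{dual}
For every potential $W$ we have $T_{1/W}^{-1}\le T_W\lesssim T_{1/W}^{-1}$.
\end{lemma}

\begin{proof}
On the disc put $\phi_s(z)=(1-|z|^2)^s$, so that $\phi_2=k(d(0,\cdot))$. Let $\mathcal Kf=\int k(d(\cdot,\zeta))f(\zeta)\,dA(\zeta)$. The Forelli-Rudin estimate \cite{FR} states that
\[
\int\frac{(1-|\zeta|^2)^s}{|1-\bar z\zeta|^4}\,d^2\zeta\le C_s(1-|z|^2)^{s-2},\qquad -1<s<2.
\]
Equivalently $\mathcal K\phi_s\le4C_s\phi_s$. For $f\ge0$, Cauchy-Schwarz and the case $s=-3/4$ give $(\mathcal Kf)^2\lesssim\phi_{-3/4}\,\mathcal K(f^2\phi_{3/4})$. The case $s=5/4$ then gives
\[
\int(\mathcal Kf)^2\phi_2\,dA\lesssim\int f^2\phi_{3/4}\,\mathcal K\phi_{5/4}\,dA\lesssim\int f^2\phi_2\,dA .
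\]
Now let $f$ be a bounded $\Gamma$-invariant Beltrami differential, and place a lift of $q\in R$ at the origin. We have $|\Pi f|\le\frac3{4\pi}\mathcal K|f|$. Folding the last inequality to $R$ replaces $\phi_2$ by $E(\cdot,q)$. Integration in $q$ gives
\[
\int_R|\Pi f|^2\,W\,dA\lesssim\int_R|f|^2\,W\,dA .
\]
Take $f=\mu/W$ with $\mu\in\caH(R)$. This differential is bounded, and $\Pi f=T_{1/W}\mu$. We obtain $T_{1/W}T_WT_{1/W}\lesssim T_{1/W}$, which is the upper bound.

For the lower bound put $\mu'=T_{1/W}^{-1}\mu$. Cauchy-Schwarz gives $\langle\mu',\mu\rangle^2\le W[\mu]\cdot(1/W)[\mu']=W[\mu]\,\langle\mu',\mu\rangle$.
\end{proof}

\subsection{Counting concentrated differentials}

We first consider a finite area surface $S$ with systole at least $\eps$, and assume $N(S)=\dim_{\mathbb C}\caH(S)>0$. Constants may depend on $\eps$ through the end of the proof of Lemma \ref{thick}. Let $S'$ be the complement of the unit cusp regions. The injectivity radius is bounded below on $S'$. The mean value estimate and the bound in the cusps give $\|\mu\|_\infty\lesssim\|\mu\|$. Hence $|K|\lesssim1$, and so
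\begin{equation}\label{Ksq}
|K|^2\lesssim E .
\end{equation}

\begin{lemma}\label{dense}
Every unit ball with center in $S'$ has Bergman measure $\gtrsim1$.
\end{lemma}

\begin{proof}
Suppose the measures tend to zero for a sequence of such pointed surfaces, of arbitrary topological types. Uniformize by groups $\Gamma_i$ with the centers at the origin. Nontrivial elements move the origin by a definite amount. A subsequence therefore converges in the Chabauty topology to a torsion free discrete group $\Gamma_\infty$.

The number of elements of $\Gamma_i$ moving the origin at most $t$ is $\lesssim e^t$, while $k(t)\asymp e^{-2t}$. So the sums of the kernel (\ref{proj}) over $\Gamma_i$ converge locally uniformly to the sum over $\Gamma_\infty$. The limit vanishes on an open subset of the diagonal. Up to metric factors it is holomorphic in one variable and antiholomorphic in the other, so it vanishes identically. By the reproducing property, $\mathbb H/\Gamma_\infty$ has no nonzero bounded holomorphic quadratic differential. The only such hyperbolic surface is the thrice punctured sphere.

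Thus $\Gamma_\infty$ is generated by noncommuting parabolics $A,B$ with $AB$ parabolic. Choose $A_i,B_i\in\Gamma_i$ converging to $A,B$. By the systole bound, $A_i$, $B_i$ and $A_iB_i$ are parabolic for large $i$. Then $A_i,B_i$ generate a thrice punctured sphere group. This group has the least possible coarea $2\pi$ among torsion free groups, and so equals $\Gamma_i$. This contradicts $N(S)>0$.
\end{proof}

To disregard depth in the cusps we use a pseudo-metric. Let $\delta(p,q)$ be the infimum, over paths from $p$ to $q$, of the length of the part of the path in $S'$. Write $B_\delta(p,t)$ for its closed balls. Distinct unit cusp regions are more than unit distance apart and have boundaries of unit length. A path can be arranged to visit each region at most once, and each visit can be replaced by a boundary arc. This gives the first of the following properties.
\begin{itemize}
\item[(a)] Points $p,q\in S'$ are joined in $S'$ by a path of length at most $2\delta(p,q)+1$.
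\item[(b)] The area of $B_\delta(p,t)$ is bounded in terms of $t$.
\item[(c)] Both the area and the Bergman measure of $B_\delta(p,1)$ are $\gtrsim1$, for all $p\in S$.
\end{itemize}
Property (b) follows from (a), since each unit cusp region adjoins its own annulus $\{1/2<y\le1\}\subset S'$ of the same area. Property (c) follows from Lemma \ref{dense}, since $B_\delta(p,1)$ contains a unit ball with center in $S'$.

The following count has no error term. The loss at the boundary is absorbed by the Bergman measure gained on enlarging the set.

\begin{lemma}\label{landau}
There is $s=s(\eps)$ with the following property. For every nonempty closed $X\subset S$ there is a complex subspace of $\caH(S)$, of dimension at least $b(X)$, whose elements have at least half of their mass on $\{\delta(\cdot,X)\le s\}$.
\end{lemma}

\begin{proof}
The function $F=\delta(\cdot,X)$ is $1$-Lipschitz. For $s\ge5$ put
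\[
X_1=\{F\le4\},\qquad Z=\{4\le F\le5\},\qquad X_2=\{F>s\}.
\]
Let $\{\mu_j\}$ be a unitary eigenbasis of the Toeplitz operator of the indicator function of $X_2$, with eigenvalues $\tau_j$. The span $\mathcal V$ of the $\mu_j$ with $\tau_j\le1/2$ has the required concentration. Since $\sum_j\tau_j|\mu_j(p)|^2=\int_{X_2}|K(p,q)|^2dA(q)$, we have
\begin{equation}\label{trace}
b(X_1)=\sum_j\int_{X_1}|\mu_j|^2dA\le\dim\mathcal V+2\iint_{X_1\times X_2}|K|^2\,dA\,dA .
\end{equation}

We bound the double integral by (\ref{Ksq}). Let $L(t)$ be the Liouville measure of the unit vectors based in $X_1$ whose geodesic is in $X_2$ at time $t$. Polar coordinates give $\iint_{X_1\times X_2}E=\int_0^\infty k(t)L(t)\sinh t\,dt$. Each such geodesic segment has length $t\ge s-4$ and spends at least unit time in $Z$. Invariance of Liouville measure gives $L(t)\le2\pi t\area(Z)$. Therefore
\begin{equation}\label{loss}
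\iint_{X_1\times X_2}|K|^2\,dA\,dA\lesssim\area(Z)\int_{s-4}^\infty te^{-t}dt .
\end{equation}

For $p\in Z$, an almost minimizing path to $X$ contains a point $p'$ with $F(p')=2$ and $\delta(p,p')\le4$. Then $B_\delta(p',1)\subset B_\delta(p,5)\cap(X_1-X)$. By (c), Fubini's theorem and (b),
\begin{equation}\label{gain}
\area(Z)\lesssim\int_Zb\bigl(B_\delta(p,5)\cap(X_1-X)\bigr)\,dA(p)\lesssim b(X_1-X).
\end{equation}
The constants in (\ref{loss}) and (\ref{gain}) do not depend on $s$ or $X$. For $s$ large, the last term of (\ref{trace}) is thus at most $b(X_1-X)$, and $\dim\mathcal V\ge b(X)$.
\end{proof}

We next replace the Bergman measure by $N(S)$ points.

\begin{lemma}\label{thick}
There are $r=r(\eps)$ and points $p_1,\dots,p_{N(S)}\in S'$ as follows. Let $D_j$ be the set of points joined to $p_j$ by a path in $S'$ of length at most $r$. The $D_j$ cover $S'$. For every index set $I$ there is a complex subspace of $\caH(S)$, of dimension at least $|I|$, whose elements have at least a third of their mass on $\bigcup_{j\in I}D_j$.
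\end{lemma}

\begin{proof}
Choose a maximal set of points $z_i\in S'$ at mutual $\delta$-distances greater than $2$. Partition $S$ into Borel cells, with the $i$th cell containing $B_\delta(z_i,1)$ and contained in $B_\delta(z_i,2)$. Join $z_i$ and $z_{i'}$ when $\delta(z_i,z_{i'})\le5$. The resulting graph is connected, and has bounded valence by (b) and (c). A walk around a spanning tree visits each vertex at least once and a bounded number of times.

Divide the restriction of $b$ to each cell equally among the visits to its vertex. This writes $b$ as the sum of a sequence of measures, each of total measure $\gtrsim1$, with consecutive terms carried by cells at bounded $\delta$-distance. Cut the sequence each time the cumulative measure reaches an integer, splitting a term into scalar multiples when necessary. We obtain $b=b_1+\dots+b_{N(S)}$, where each $b_j$ is a probability measure involving a bounded number of consecutive terms.

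Let $p_j$ be the vertex of a cell contributing to $b_j$. For some $s_0=s_0(\eps)$, all cells contributing to $b_j$ lie in $B_\delta(p_j,s_0)$. These balls cover $S$, and $X=\bigcup_{j\in I}B_\delta(p_j,s_0)$ satisfies $b(X)\ge|I|$. Apply Lemma \ref{landau} to $X$ and discard the unit cusp regions by (\ref{cusp}). By (a) we may take $r=2(s+s_0)+1$.
\end{proof}

We return to an arbitrary surface $R$ and to universal constants. It is essential that the fraction one third in Lemma \ref{thick} does not depend on $\eps$.

\begin{lemma}\label{count}
There are universal constants $\eps_0$ and $r_0$ such that every $R$ has points $p_1,\dots,p_N$, not necessarily distinct, with the following properties.
\begin{enumerate}
\item One point lies on each geodesic of $\sigma_0$, and $N(Y)$ points lie in each thick component $Y^\circ$. If $N(Y)>0$, every point of $Y^\circ$ is within distance $r_0$ of one of these.
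\item For every index set $I$ there is a complex subspace of $\caH(R)$, of dimension at least $|I|$, whose elements have at least $1/12$ of their mass on $\bigcup_{j\in I}B(p_j,r_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Completing the components.} Let $Y$ be a component of $R-\sigma_0$ with $N(Y)>0$. Extend each of its half collars $\{\theta_\alpha<\theta<\pi/2\}$ conformally to $\{\theta_\alpha<\theta<\infty\}$. The result is a punctured Riemann surface $S$ with $N(S)=N(Y)$. Let $\rho_S$ be its hyperbolic length element.

Define a second length element $\rho$ on $S$. It equals that of $R$ off the extended half collars. On them it is $|d\zeta|/h(\theta)$, where
\[
h=\sin\theta\quad\text{for }\theta\le\pi/4,\qquad h=(1+\theta-\pi/4)/\sqrt2\quad\text{for }\theta\ge\pi/4 .
\]
This metric is $C^{1,1}$. Its curvature $K_\rho$, which is $hh''-(h')^2$ on the half collars, takes the values $-1$ and $-1/2$. The function $u=\log(\rho_S/\rho)$ is bounded and satisfies $\Delta_\rho u=e^{2u}+K_\rho$ weakly. Thus $\max(u,0)$ and $\max(-u-\log\sqrt2,0)$ are bounded subharmonic functions on a punctured compact surface, and are constant. The equation excludes a positive constant. Hence
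\begin{equation}\label{rho}
\rho/\sqrt2\le\rho_S\le\rho .
\end{equation}

We locate $S'$, taking $\eps_0$ small. A point with $\theta\ge2\ell_\alpha$ in an extended half collar, or with $y\ge2$ in a cusp region of $R$, lies on a simple peripheral loop of $\rho$-length at most $0.6$. By (\ref{rho}) it lies in a unit cusp region of $S$. Conversely, a point of a unit cusp region of $S$ lies on a peripheral loop of $\rho$-length less than $\sqrt2$. If the point were in $Y^\circ$, the loop would stay where $\rho$ is the metric of $R$, contrary to Section \ref{collars}. So $Y^\circ\subset S'\subset Y$, the set $S'$ is within bounded $R$-distance of $Y^\circ$, and $\rho$ is the metric of $R$ on $S'$.

A simple closed geodesic of $S$ lies in $S'$ and is not peripheral in $Y$. Its $R$-length is therefore at least $\eps_0$. By (\ref{rho}) the systole of $S$ is at least $\eps_0/2$, and Lemma \ref{thick} provides $N(Y)$ points of $S'$. Move each a bounded distance into $Y^\circ$. Also choose one point on each geodesic of $\sigma_0$. For $r_0\ge2$ large enough in terms of $\eps_0$, we have $D_j\subset B(p_j,r_0)$, and the first assertion holds.

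\emph{Transplanting differentials.} We identify harmonic Beltrami differentials with holomorphic quadratic differentials. Fix $I$ and put $B_I=\bigcup_{j\in I}B(p_j,r_0)$.

For each $Y$ take the subspace given by Lemma \ref{thick} for the indices of $I$ belonging to $Y$. Multiply its elements $\varphi$ by a cutoff $\eta$. The cutoff is $1$ off the half collars, is $1$ for $\theta\le\ell_\alpha^{1/2}$, and is $0$ for $\theta\ge2\ell_\alpha^{1/2}$. Then $\eta\varphi$ is a smooth differential on $R$. By (\ref{rho}) it has at least $1/6$ of its mass on $B_I$.

For each $\alpha\in\sigma_0$ whose point has index in $I$, take the multiples of $\eta_\alpha\,d\zeta^2$ on $\caC(\alpha)$. Here $\eta_\alpha$ is symmetric about the core, is $0$ for $\theta\le2\ell_\alpha^{1/2}$, and is $1$ for $4\ell_\alpha^{1/2}\le\theta\le\pi/2$. The mass density of $d\zeta^2$ in $\theta$ is $\ell_\alpha\sin^2\theta$. More than half of the mass is therefore within unit distance of $\alpha$, and so on $B_I$.

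The cutoffs can be chosen with universally bounded hyperbolic gradient. The fraction of the mass of $d\zeta^2$ lying where $\eta_\alpha\ne1$ is $O(\ell_\alpha^{3/2})$. On an extended half collar, $\varphi=\sum_{j\ge1}a_je^{2\pi ij\zeta/\ell_\alpha}d\zeta^2$ has $\rho$-mass density $\ell_\alpha h^2\sum|a_j|^2e^{-4\pi j\theta/\ell_\alpha}$. Since $h(\theta)/\theta$ decreases, the ratio of its mass on $\theta\ge\ell_\alpha^{1/2}$ to its mass on $\ell_\alpha\le\theta\le2\ell_\alpha$ is at most
\[
\int_{\ell_\alpha^{-1/2}}^\infty y^2e^{-4\pi y}dy\Big/\int_1^2y^2e^{-4\pi y}dy ,
\]
which tends to zero with $\ell_\alpha$.

The differentials for distinct $Y$ and $\alpha$ have disjoint supports. They span a space of dimension at least $|I|$. Each element $\Phi$ of this space has at least $1/6$ of its mass on $B_I$. It also satisfies $\|\overline\partial\Phi\|\le o(1)\|\Phi\|$ as $\eps_0\to0$, uniformly in all other data.

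The surface $R$ is complete, and its canonical bundle has constant positive curvature. The $L^2$ estimate for $\overline\partial$ \cite{Dem} therefore gives $\|\Phi-\Phi'\|\lesssim\|\overline\partial\Phi\|$, where $\Phi'$ is the orthogonal projection of $\Phi$ to the holomorphic differentials. Now fix $\eps_0$ so that $\|\Phi-\Phi'\|\le\|\Phi\|/10$; this also fixes $r_0$. The projection is injective on our space. The mass of $\Phi'$ on $B_I$ is at least $(6^{-1/2}-1/10)^2\|\Phi\|^2\ge\|\Phi'\|^2/12$.
\end{proof}

\subsection{Determining the eigenvalues}\label{eigen}

Let $R^*$ be the union of the geodesics of $\sigma_0$ and the thick components with $N(Y)>0$.

\begin{theorem}\label{main}
Order the points of Lemma \ref{count} so that $\PP_\ups(p_j)$ is nonincreasing. With universal constants, the eigenvalues $h_1\ge\dots\ge h_{2N}$ of $\hess\ell_\ups$ satisfy
\[
h_{2j-1}\asymp h_{2j}\asymp\PP_\ups(p_j),\qquad1\le j\le N .
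\]
In particular $h_1\asymp\max_{R^*}\PP_\ups$ and $h_{2N}\asymp\min_{R^*}\PP_\ups$.
\end{theorem}

\begin{proof}
For slowly varying $V$, let $\tau_j(V)$ be the $j$th largest eigenvalue of $T_V$. Let $V_j$ be the $j$th largest of the numbers $V(p_1),\dots,V(p_N)$. Apply Lemma \ref{count} to the indices of the $j$ largest values. On the resulting subspace $V[\mu]\ge\frac1{12}e^{-2r_0}V_j\|\mu\|^2$. The minimax principle gives $\tau_j(V)\gtrsim V_j$.

Let $W\asymp\PP_\ups$ be the potential in (\ref{PE}). We use the bound just proved for both $W$ and $1/W$. With Lemma \ref{dual} we find
\[
W_j\lesssim\tau_j(W)\lesssim\frac1{\tau_{N+1-j}(1/W)}\lesssim\frac1{(1/W)_{N+1-j}}=W_j .
\]
As a real quadratic form, $W[\mu]$ has each eigenvalue $\tau_j(W)$ twice. It is comparable to $\hess\ell_\ups$ by Theorem \ref{const}, and the minimax principle gives the first assertion. The points $p_j$ lie in $R^*$ and are $r_0$-dense there, which gives the second.
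\end{proof}

The same description holds for the complex Hessian, since $\partial\overline\partial\ell\le\hess\ell\le3\,\partial\overline\partial\ell$ \cite[Coro. 3.4]{W08}.

\begin{corollary}\label{convex}
There is a universal $c>0$ such that $\sum_{\alpha\in\sigma}\hess\ell_\alpha\ge c\WP$ on all of $\caT$, for every partition $\sigma$.
\end{corollary}

\begin{proof}
We have $\PP_\sigma(p)\ge e^{-2d(p,\sigma)}$, so it suffices to bound $d(p,\sigma)$ on $R^*$. A geodesic of $\sigma_0$ belongs to $\sigma$ or crosses it, and so lies within distance $\eps_0$ of $\sigma$.

Let $p\in Y^\circ$ with $N(Y)>0$, and put $t=d(p,\sigma)$. The set $Y^\circ$ contains two simple closed curves with positive intersection number. It cannot lie in a pair of pants, and so it meets $\sigma$. Being connected, it contains points at distances $0,1,\dots,\lfloor t\rfloor-1$ from $p$. The balls of radius $\eps_0/2$ about these points are embedded and disjoint. They lie in one component of $R-\sigma$, which has area $2\pi$. Hence $t\lesssim\eps_0^{-2}$.
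\end{proof}

\section{The Hessian on Bers regions}

In this section $\sigma$ is a partition with $\ell_\alpha\le c_0$ for all $\alpha\in\sigma$. Constants may depend on $g$, $n$ and $c_0$. By Bers' theorem every surface has such a partition for a suitable $c_0(g,n)$ \cite{Bus}. We use Wolpert's comparison \cite[Thrm. 4.3]{W08}
\begin{equation}\label{bers}
\WP\asymp\sum_{\alpha\in\sigma}\bg_\alpha .
\end{equation}
We have $\theta_\alpha\asymp e^{-w_\alpha}\asymp\ell_\alpha$, and the circles $\theta=\text{const}$ in the collars have bounded length. A \emph{truncated pair of pants} is a component of $R-\sigma$ with the collars and cusp regions removed. It has bounded diameter, and the injectivity radius is bounded below on it. Fix a point $q_\alpha$ on each $\alpha\in\sigma$.

\subsection{A diagonal model}\label{diag}

Let $\caC_1(\alpha)$ be the band of points at distance less than $\min(1,w_\alpha)$ from $\alpha$. The bands are disjoint and have bounded diameter. By orthogonality of the Fourier modes,
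\begin{equation}\label{band}
\int_{\caC_1(\alpha)}|\mu|^2dA\gtrsim\ell_\alpha|m_0|^2=4\,\bg_\alpha[\mu].
\end{equation}

\begin{lemma}\label{diagW}
For every potential $W$ we have $W[\mu]\asymp\sum_{\alpha\in\sigma}W(q_\alpha)\,\bg_\alpha[\mu]$.
\end{lemma}

\begin{proof}
Let $\Lambda:\caH(R)\to\mathbb C^\sigma$ be the complex linear map with components $\frac12\ell_\alpha^{1/2}\overline{m_0(\alpha)}$, so that $|(\Lambda\mu)_\alpha|^2=\bg_\alpha[\mu]$. By (\ref{bers}) the map is invertible, and $M=\Lambda\Lambda^*$ is comparable to the identity. Let $D$ be the diagonal matrix with entries $W(q_\alpha)$. Since $W$ and $1/W$ are slowly varying, (\ref{band}) gives
\[
T_W\gtrsim\Lambda^*D\Lambda,\qquad T_{1/W}\gtrsim\Lambda^*D^{-1}\Lambda .
\]
Invert the second inequality, and use Lemma \ref{dual} and $\Lambda^{-1}=\Lambda^*M^{-1}$. The result is
\begin{equation}\label{sandwich}
\Lambda^*D\Lambda\lesssim T_W\lesssim\Lambda^*M^{-1}DM^{-1}\Lambda .
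\end{equation}
Comparing the outer terms gives $MDM\lesssim D$. This says that $D^{1/2}MD^{-1/2}$ has bounded norm. Its determinant is $\det M\gtrsim1$, so by Cramer's rule its inverse also has bounded norm. That is, $M^{-1}DM^{-1}\lesssim D$, and the outer terms of (\ref{sandwich}) are comparable.
\end{proof}

The coefficients can be expressed by gradients. Riera's formula \cite[Thrm. 2]{Rie} for primitive closed geodesics is
\[
\langle\grad\ell_\alpha,\grad\ell_\beta\rangle=\frac2\pi\Bigl(\ell_\alpha\delta_{\alpha\beta}+\sum F(u)\Bigr),\qquad F(u)=u\log\Bigl|\frac{u+1}{u-1}\Bigr|-2 .
\]
The sum is over the lifts $\tilde\beta\ne\tilde\alpha$ modulo the stabilizer of a fixed lift $\tilde\alpha$. For crossing lifts $u$ is the cosine of the angle, and for disjoint lifts $u=\cosh d(\tilde\alpha,\tilde\beta)$.

\begin{lemma}\label{riera}
For a simple closed geodesic $\alpha$, with universal constants,
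\begin{align*}
\int_\alpha\PP_\ups\,ds&\asymp\langle\grad\ell_\alpha,\grad\ell_\ups\rangle+\frac8\pi\,i(\alpha,\ups),\\
\int_\alpha(\PP_\alpha-1)\,ds&\asymp\langle\grad\ell_\alpha,\grad\ell_\alpha\rangle-\frac2\pi\ell_\alpha .
\end{align*}
\end{lemma}

\begin{proof}
By linearity and continuity we may take $\ups$ to be a primitive closed geodesic $\beta$. On unfolding, each class of lifts $\tilde\beta\ne\tilde\alpha$ contributes to the left side an amount comparable to $L(u)=\int_{\tilde\alpha}\sech^2d(\cdot,\tilde\beta)\,ds$. Along $\tilde\alpha$, the function $\sinh^2d(\cdot,\tilde\beta)$ equals $(u^2-1)\cosh^2s$ for disjoint lifts and $(1-u^2)\sinh^2s$ for crossing lifts. The substitution $t=\tanh s$ gives $L(u)=u^{-1}\log|(u+1)/(u-1)|$ in both cases. For $u>1$,
\[
L=2\sum_{j\ge1}\frac{u^{-2j}}{2j-1},\qquad F=2\sum_{j\ge1}\frac{u^{-2j}}{2j+1},
\]
so $L/3\le F\le L$. For $|u|<1$,
\[
L=2+2\sum_{j\ge1}\frac{u^{2j}}{2j+1},\qquad F+4=2+2\sum_{j\ge1}\frac{u^{2j}}{2j-1},
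\]
so $L\le F+4\le3L$. There are $i(\alpha,\beta)$ crossing terms. For $\beta=\alpha$ the lift $\tilde\alpha$ itself contributes $\ell_\alpha$ to $\int_\alpha\PP_\alpha\,ds$. Summation gives both statements.
\end{proof}

Since $\int_\alpha\PP_\ups\,ds\asymp\ell_\alpha\PP_\ups(q_\alpha)$, Theorem \ref{const}, (\ref{PE}) and the two lemmas give the following.

\begin{theorem}\label{diagonal}
On the Bers region, uniformly in $\ups$,
\[
\hess\ell_\ups\asymp\sum_{\alpha\in\sigma}\PP_\ups(q_\alpha)\,\bg_\alpha\asymp\sum_{\alpha\in\sigma}\Bigl(\langle\grad\ell_\alpha,\grad\ell_\ups\rangle+\frac8\pi\,i(\alpha,\ups)\Bigr)\frac{\bg_\alpha}{\ell_\alpha}.
\]
\end{theorem}

\subsection{The remainder for bounded geodesic-length}\label{rem}

We need the behavior of the weights across collars. The function $U(\theta)=1-\theta\cot\theta$ solves $\sin^2\theta\,U''=2U$. On $(0,\pi)$ the ratio $U/\theta^2$ increases and $U\asymp\theta^2/(\pi-\theta)$. For $\alpha\in\sigma$ put
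\[
u_\alpha(p)=\ell_\alpha^{-1}\sum_{\tilde\alpha}U\bigl(\arcsin\sech d(p,\tilde\alpha)\bigr),
\]
the sum being over all lifts. Then $\Delta u_\alpha=2u_\alpha$ off $\alpha$, and by (\ref{PE})
\begin{equation}\label{u}
u_\alpha\asymp\PP_\alpha/\ell_\alpha\asymp E(\cdot,q_\alpha).
\end{equation}
In particular the values of $u_\alpha$ at points a bounded distance apart are comparable.

Let $\PP'_\alpha(p)$ be the part of the sum $\PP_\alpha(p)$ over the lifts with $d(p,\tilde\alpha)\ge w_\alpha$. Choose points $q^\pm$ on the two boundary circles of $\caC(\alpha)$, and consider the potential
\[
W_\alpha=\ell_\alpha^2\bigl(E(\cdot,q^+)+E(\cdot,q^-)\bigr).
\]

\begin{lemma}\label{decay}
Let $\alpha,\beta\in\sigma$ be distinct.
\begin{enumerate}
\item We have $\PP_\alpha'\lesssim W_\alpha$. Also $u_\alpha\lesssim\ell_\alpha$ off $\caC(\alpha)$, and $u_\alpha\gtrsim\ell_\alpha$ on $\caC(\alpha)$.
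\item Let $q$ lie on a boundary circle of $\caC(\beta)$. Then $u_\alpha\gtrsim\ell_\beta\,u_\alpha(q)$ on the adjacent closed half collar, and $u_\alpha\gtrsim\ell_\beta^3\,u_\alpha(q)$ on the whole collar.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d(p,\tilde\alpha)\ge w_\alpha$, the perpendicular from $p$ to $\tilde\alpha$ meets the boundary of the lifted collar within bounded distance of a lift $\tilde q$ of $q^\pm$ on that boundary. Then $e^{-2d(p,\tilde\alpha)}\lesssim\ell_\alpha^2\,k(d(p,\tilde q))$. Lifted collars are disjoint, so each $\tilde q$ is used at most twice. This gives $\PP'_\alpha\lesssim W_\alpha$. Off the collar $\PP_\alpha=\PP_\alpha'$, and $W_\alpha\lesssim\ell_\alpha^2$ by (\ref{Ebound}). On the collar $\PP_\alpha\ge e^{-2w_\alpha}$. The first statement follows.

For the second we may assume $\theta_\beta\le\pi/4$, since otherwise the collar has bounded diameter. Let $q$ lie on the circle $\theta=\pi-\theta_\beta$. The average $v(\theta)$ of $u_\alpha$ on a circle is comparable to each value on the circle, and solves $\sin^2\theta\,v''=2v$. Compare $v$ with the solution
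\[
U(\theta)-\frac{U(\theta_\beta)}{U(\pi-\theta_\beta)}\,U(\pi-\theta),
\]
which vanishes at $\theta_\beta$. The maximum principle gives, for $\theta\ge2\theta_\beta$,
\[
v(\theta)\ge v(\pi-\theta_\beta)\,\frac{U(\theta)-U(\theta_\beta)}{U(\pi-\theta_\beta)}\gtrsim u_\alpha(q)\,\ell_\beta\,\theta^2 .
\]
The remaining points of the collar are at bounded distance from the circle $\theta=2\theta_\beta$.
\end{proof}

\begin{theorem}\label{remainder}
On the Bers region, for $\alpha\in\sigma$,
\[
\caR_\alpha\asymp\sum_{\beta\in\sigma}\Bigl(\langle\grad\ell_\alpha,\grad\ell_\beta\rangle-\frac2\pi\ell_\alpha\delta_{\alpha\beta}\Bigr)\frac{\bg_\beta}{\ell_\beta}.
\]
\end{theorem}

\begin{proof}
Write $\ell=\ell_\alpha$. On $\caC(\alpha)$ the function $\PP'_\alpha$ is the sum over all lifts but the nearest, and is slowly varying. By Lemma \ref{decay} and (\ref{u}),
\[
\PP'_\alpha(q_\alpha)\lesssim W_\alpha(q_\alpha)\asymp\ell^2\bigl(u_\alpha(q^+)+u_\alpha(q^-)\bigr)\lesssim\ell^3 .
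\]
An adjacent pair of pants contains an essential arc from $\alpha$ to itself of length at most $2w_\alpha+O(1)$. Its term in Riera's formula is $\gtrsim\ell^4$, so Lemma \ref{riera} gives $\PP'_\alpha(q_\alpha)\asymp\ell^3$. By the same lemma, the right side of the theorem is comparable to
\[
\mathcal Q=\ell^3\bg_\alpha+\sum_{\beta\ne\alpha}\PP_\alpha(q_\beta)\,\bg_\beta .
\]

We claim that $\PP'_\alpha[\mu]\asymp\mathcal Q[\mu]$. The lower bound follows from (\ref{band}). For $\beta\ne\alpha$, apply Lemma \ref{decay} to $u_\beta$ on $\caC(\alpha)$ to find
\[
W_\alpha(q_\beta)\asymp\ell^2\bigl(u_\beta(q^+)+u_\beta(q^-)\bigr)\lesssim\ell\,u_\beta(q_\alpha)\asymp\PP_\alpha(q_\beta).
\]
Lemma \ref{diagW} now gives $\PP'_\alpha[\mu]\lesssim W_\alpha[\mu]\lesssim\mathcal Q[\mu]$, proving the claim.

Let $\mu^\flat$ be the lift of $\mu$ to $\caA$ with the mode $a=0$ removed. By (\ref{Pmodes}) and (\ref{scalar}),
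\[
\caR_\alpha[\mu]\asymp\int_\caA|\mu^\flat|^2e^{-2d}dA,\qquad\text{while}\qquad\PP'_\alpha[\mu]=\int_{\caA-\caC(\alpha)}|\mu|^2e^{-2d}dA .
\]
Measure $\theta$ from the end of $\caA$ where a given mode $a\ne0$ is larger. The weighted density of the mode is comparable to a multiple of $e^{-2|a|\theta}\sin^4\theta$. Since $|a|\theta_\alpha\gtrsim1$, its integrals over $(0,\theta_\alpha)$ and $(0,\pi)$ are comparable. The mode $a=0$ contributes $O(\ell^5\bg_\alpha)$ to $\PP'_\alpha[\mu]$. Hence
\[
\caR_\alpha\lesssim\mathcal Q\lesssim\caR_\alpha+\ell^5\bg_\alpha .
\]
For $\ell$ below a small constant $\ell_0$ the last term is absorbed by $\mathcal Q$.

For $\ell\ge\ell_0$ it remains to show $\bg_\alpha\lesssim\caR_\alpha$. The arc above gives a second lift of $\alpha$ to $\caA$, with a segment of length $\ell$ at bounded distance from the core. The mean of $|\mu|$ on the segment equals its mean on $\alpha$, which is at least $|m_0|$. The segment is at distance at least $2w_\alpha$ from the core, so the mode $a=0$ is at most $|m_0|\sech^2(2w_\alpha)$ on it. Thus $|\mu^\flat|\gtrsim|m_0|$ at a point at bounded distance from the core. The injectivity radius of $\caA$ is at least $\ell_0/2$, and the mean value estimate gives $\caR_\alpha[\mu]\gtrsim|m_0|^2\gtrsim\bg_\alpha[\mu]$.
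\end{proof}

\subsection{The optimal dependence on the systole}\label{systole}

\begin{theorem}\label{sys}
For fixed $(g,n)$ and small $\eps$ we have $c_1(\eps)\asymp\eps^\omega$ and $c_2(\eps)\asymp\eps^{-1}$, with $\omega$ given by (\ref{omega}).
\end{theorem}

\begin{proof}
Choose a Bers partition $\sigma$. By Theorem \ref{diagonal} and (\ref{bers}), the extreme eigenvalues of $\hess\ell_\ups$ are comparable to the extreme values over $\alpha\in\sigma$ of
\[
\PP_\ups(q_\alpha)\asymp\int u_\alpha\,d\nu_\ups .
\]
Laminations avoid the cusp regions, so (\ref{Ebound}) gives $c_2\lesssim1/\eps$. A curve $\ups=\alpha$ of length $\eps$ has $\PP_\alpha(q_\alpha)\ge1$, which gives the reverse bound.

\emph{The lower bound for $c_1$.} Let $\alpha,\beta\in\sigma$ be distinct. Then $N\ge2$, and
\[
\omega=3\bigl(2g-2+n-\max(2-g,0)\bigr)-1\ge2 .
\]
Take a path from $\alpha$ to $\beta$ crossing the least number $s$ of curves of $\sigma$. It passes through $s+1$ distinct pairs of pants $Q_0,\dots,Q_s$. We claim that $2+3s\le\omega$, and may assume $s\ge1$. Unless $\alpha$ has $Q_0$ on both sides, the pants on its other side is not among the $Q_j$, by minimality. The same holds for $\beta$ and $Q_s$, and two such additional pants are distinct since $s\ge1$. At most $g$ curves of $\sigma$ have the same pants on both sides. Hence $s+1+\max(2-g,0)\le2g-2+n$, which is the claim.

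Apply Lemma \ref{decay} along the path. It gives $u_\alpha\gtrsim\eps\cdot\eps^{3s}\cdot\eps\ge\eps^\omega$ on one half of $\caC(\beta)$. A geodesic crossing a collar has equal length in the two halves. So the mean of $u_\alpha$ on a crossing of $\caC(\beta)$ is $\gtrsim\eps^\omega$.

On a crossing of $\caC(\alpha)$ the distance to the core is convex. A fraction at least $\min(1,1/w_\alpha)$ of the crossing therefore lies in $\caC_1(\alpha)$, where $u_\alpha\gtrsim1/\ell_\alpha$. Since $\ell_\alpha(1+w_\alpha)$ is bounded, the mean of $u_\alpha$ on the crossing is $\gtrsim1$. The same lower bounds hold for the means on the curves of $\sigma$ themselves.

A simple closed geodesic $\gamma\notin\sigma$ alternates between collar crossings, whose lengths are bounded below, and simple arcs in truncated pants. These arcs have bounded length. Otherwise, since truncated pants with boundary lengths in $[0,c_0]$ form a compact family, a limit of arcs would give a compact geodesic lamination in the interior of a pair of pants, and there is none. So a definite fraction of $\gamma$ lies in the collars, and $\int_\gamma u_\alpha\,ds\gtrsim\eps^\omega\ell_\gamma$ for every $\alpha\in\sigma$. Density gives $c_1\gtrsim\eps^\omega$.

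\emph{The upper bound for $c_1$.} For $N=1$ any fixed surface gives $c_1\lesssim1$. For $N\ge2$ arrange $2g-2+n$ pairs of pants in a row, with all boundary geodesics of length $\eps$. Glue $\max(g-2,0)$ disjoint pairs of consecutive interior pants along two curves, and all other consecutive pants along one curve. Each remaining interior pair of pants has one cusp. Glue $\min(g,2)$ of the two end pants to themselves, and give each other end two cusps. The surface has type $(g,n)$ and systole $\eps$.

At each end take the self-glued curve if there is one, and otherwise the curve bounding the end pants. Call these curves $\alpha$ and $\beta$. The pants $Q_0,\dots,Q_s$ between them satisfy $2+3s=\omega$. Let $\Omega_0=R-\caC(\alpha)$. For $1\le j\le s$, remove the collars of the one or two curves joining $Q_{j-1}$ to $Q_j$, and let $\Omega_j$ be the component on the side of $Q_j$. Put $M_j=\sup_{\Omega_j}u_\alpha$. Lemma \ref{decay} gives $M_0\lesssim\eps$. We show that $M_j\lesssim\eps^3M_{j-1}$.

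Orient the removed collars so that $\partial\Omega_j$ lies at $\theta=\theta_0\asymp\eps$. Let $v(\theta)$ be the sum over these collars of the circle averages of $u_\alpha$. On $\Omega_j$ the function $u_\alpha$ is bounded and subharmonic, so $M_j\lesssim v(\theta_0)$. In a cusp its horocycle average is a multiple of $1/y$, and there is no flux at the puncture. The divergence theorem gives
\[
\eps\,v'(\theta_0)=2\int_{\Omega_j}u_\alpha\,dA>0 .
\]
The solution
\[
v_0(\theta)=\frac{U(\theta)}{U'(\theta_0)}+\frac{U(\pi-\theta)}{U'(\pi-\theta_0)}
\]
has $v_0'(\theta_0)=0$, $v_0(\theta_0)\asymp\eps$ and $v_0(\pi-\theta_0)\gtrsim\eps^{-2}$. Comparison of initial values gives $v/v(\theta_0)\ge v_0/v_0(\theta_0)$. Therefore $v(\theta_0)\lesssim\eps^3v(\pi-\theta_0)\lesssim\eps^3M_{j-1}$, as required.

Finally $\caC(\beta)\subset\Omega_s$. Comparison on this collar with the solution $U(\theta)+U(\pi-\theta)$ gives $u_\alpha\lesssim\eps M_s\lesssim\eps^{2+3s}$ on $\beta$. For $\ups=\beta$ the least eigenvalue is thus $\lesssim\eps^\omega\ell_\beta$.
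\end{proof}

\end{document}
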